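# Multidimensional SDEs with singular drift: a short proof from three terms of the Dyson series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cannizzaro and Chouk that the martingale problem for a Brownian SDE with enhanced drift of regularity $\beta>-\frac23$ is well posed in every dimension. We compare the transition operator with the first three terms of its Dyson series. These terms are bounded by the Leibniz rule, and the remainder by bisecting the time interval. No paracontrolled ansatz, commutator lemma or fixed point theorem is used.

## 1. Introduction

This paper is about the stochastic differential equation

$$dX_t=V(t,X_t)\,dt+dB_t,\qquad X_0=x, \tag{1.1}$$

in which $B$ is a Brownian motion in $\mathbb R^d$ and $V\in C([0,T],\mathscr C^\beta)$ for a Besov–Hölder exponent $\beta<0$. Such a drift cannot be evaluated along a path, so (1.1) is read as a martingale problem. One first solves the *generator equation*

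$$\mathscr G^Vu:=\big(\partial_t+\tfrac12\Delta+V\cdot\nabla\big)u=f,\qquad u(\tau,\cdot)=u^\tau, \tag{1.2}$$

and then asks that $u(t,X_t)-\int_0^tf(r,X_r)\,dr$ be a martingale.

For $\beta>-\frac12$ the product $V\cdot\nabla u$ is classically defined. Flandoli, Issoglio and Russo [FIR17] treated this *Young case* in Sobolev spaces. In the *rough case* $\beta\le-\frac12$ one must also prescribe an *enhancement*, which is an object quadratic in $V$. Delarue and Diel [DD16] reached $\beta>-\frac23$ in dimension one by rough paths. Cannizzaro and Chouk [CC18] did so in every dimension with the paracontrolled calculus of [GIP15].

Kremp and Perkowski [KP22] reworked that proof and extended it to stable noise. The later treatments of the multidimensional rough case that we know of, such as [ZZZ22, KP23, GY23, BPSV26], also rest on paracontrolled calculus. That method builds a space of paracontrolled distributions, defines the product on it by a commutator lemma, shows by a second commutator estimate that the heat flow preserves the space, and runs a contraction argument.

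We prove the two results of [CC18] on (1.1) without these steps. In both, $\beta\in(-\frac23,0)$ and $V\in C([0,T],\mathscr C^\beta)$, and $V$ comes with an enhancement if $\beta\le-\frac12$. The precise statements are Theorems 3.7 and 4.2.

**Theorem 1.1.** *For Hölder continuous $u^\tau$ and $f\in C([0,T],L^\infty)$, equation (1.2) has a unique solution. It is a locally Lipschitz function of $u^\tau$, $f$ and the enhanced drift.*

**Theorem 1.2.** *For every $x\in\mathbb R^d$, the martingale problem for $\mathscr G^V$ started at $x$ has exactly one solution. Under it the canonical process is strong Markov.*

Here is the idea. Take $V$ smooth and $\alpha$ slightly below $\beta+1$. Expand the transition operator over a time interval of length $h$ in powers of the drift:

$$U=P+Q^1+Q^2+R,$$

where $P$ is the heat flow. We show that $Q^k$ has size $h^{k\alpha/2}$ on bounded functions and $h^{(1+k\alpha)/2}$ on Lipschitz functions, with constants that depend only on the enhanced drift. Halving the interval expresses $R$ through two remainders on the halves and products of size $h^{(1+3\alpha)/2}$. This exponent exceeds $1$ exactly when $\alpha>\frac13$, and the estimate then closes in the supremum norm. A telescoping sum recovers the Hölder regularity. As a result the transition kernels of smooth approximations converge in total variation, and both theorems follow.

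The tools have well-known precedents.

- The closest is the work of Gubinelli and Tindel [GT10], who treat iterated Duhamel integrals as an operator-valued rough path in order to solve linear evolution equations.
- Bounding a remainder by subdivision is Davie's argument [Dav08], used for PDEs in [BG17, DGHT19].
- The Leibniz identity in Lemma 2.4 is the computation behind the transformations of [Zvo74, HL15].
- Estimating products through a semigroup, as in Lemma 2.3, is in the spirit of [BB16, OW19].
- The tightness argument adapts those of [DD16, CC18].

Our contribution is the pair of bounds on $Q^1,Q^2$ and the observation that nothing else about the drift is needed.

Cannizzaro and Chouk go on to apply Theorem 1.2 to the polymer measure. That application needs separate stochastic estimates for a KPZ-type equation, and we do not reprove it.

**Plan of the paper.** Section 2 recalls standard estimates and proves three elementary lemmas. Section 3 constructs the transition kernels and solves the generator equation. Section 4 treats the martingale problem.

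**Notation.** We write $C_TE=C([0,T],E)$ and usually put time as a subscript. We set

$$P_\lambda=e^{\lambda\Delta/2},\qquad \mathcal J^tF(r)=\int_r^tP_{r'-r}F_{r'}\,dr',\qquad h=t-s,\qquad \ell=\sqrt{t-r}.$$

All times lie in $[0,T]$. The space $\mathcal L$ consists of the smooth functions whose derivatives of order at least one are bounded.

## 2. Besov spaces and the heat flow

Let $\mathscr C^\kappa=B^\kappa_{\infty,\infty}(\mathbb R^d)$, with norm $\|F\|_\kappa=\sup_j2^{j\kappa}\|\Delta_jF\|_\infty$, where $\Delta_j$ are the Littlewood–Paley blocks. We also use the seminorms

- $[\phi]_0=\|\phi\|_\infty$;
- $[\phi]_\theta=\sup_{x\ne y}|\phi(x)-\phi(y)|/|x-y|^\theta$ for $0<\theta\le1$;
- $[\phi]_\theta=[\nabla\phi]_{\theta-1}$ for $1<\theta<2$.

Recall that $\|\phi\|_\theta\lesssim\|\phi\|_\infty+[\phi]_\theta$, and that $[\phi]_\sigma\lesssim\|\phi\|_\theta$ for $0\le\sigma<\theta$.

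The heat flow contracts each of these seminorms. For $0<\lambda\le T$ it satisfies the standard bounds

$$[\nabla^kP_\lambda\phi]_\theta\lesssim\lambda^{(\sigma-k-\theta)/2}[\phi]_\sigma\qquad(0\le\sigma\le1,\ \ k+\theta\ge\sigma) \tag{2.1}$$

and

$$\begin{aligned}
\|P_\lambda F\|_{\kappa+\delta}&\lesssim\lambda^{-\delta/2}\|F\|_\kappa&&(\delta\ge0),\\
\|P_\lambda F\|_\infty&\lesssim\lambda^{\kappa/2}\|F\|_\kappa&&(\kappa<0),\\
\|P_\lambda F-F\|_\infty&\lesssim\lambda^{\kappa/2}\|F\|_\kappa&&(0<\kappa<2).
\end{aligned} \tag{2.2}$$

The enhancement is defined through Bony's decomposition $fg=f\prec g+f\circ g+f\succ g$, where

$$f\prec g=g\succ f=\sum_{i<j-1}\Delta_if\,\Delta_jg,\qquad f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg.$$

We use the following textbook estimates only in Lemma 3.2, to translate that hypothesis.

**Proposition 2.1** ([BCD11, Theorems 2.82 and 2.85]). *One has*

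- $\|f\prec g\|_\kappa\lesssim\|f\|_\infty\|g\|_\kappa$;
- $\|f\prec g\|_{\kappa+\kappa'}\lesssim\|f\|_\kappa\|g\|_{\kappa'}$ *if* $\kappa<0$;
- $\|f\circ g\|_{\kappa+\kappa'}\lesssim\|f\|_\kappa\|g\|_{\kappa'}$ *if* $\kappa+\kappa'>0$.

Fix $t$. We say that a family of functions $(F_r)_{r<t}$ has *type* $(a,b)$ if

$$\|P_\lambda F_r\|_\infty\lesssim\lambda^{-a/2}\ell^{-b}\qquad\text{for }0<\lambda\le T.$$

If the right-hand side is a sum of several such terms, we list all their types.

**Lemma 2.2.** *Let $F$ have type $(a,b)$ with $b<2$, and let $\theta\in[0,2)$ satisfy $a+\theta<2$. Then*

$$[\mathcal J^tF(r)]_\theta\lesssim\ell^{\,2-a-b-\theta}.$$

*The same holds for several such types with a common value of $a+b$.*

*Proof.* By (2.1), $[P_\lambda F_{r'}]_\theta\lesssim\lambda^{-\theta/2}\|P_{\lambda/2}F_{r'}\|_\infty$. It remains to evaluate the Beta integral $\int_r^t(r'-r)^{-(a+\theta)/2}(t-r')^{-b/2}\,dr'$. ∎

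**Lemma 2.3.** *For $F,H\in C_b^\infty$, $\alpha\in(0,1)$ and $\theta\in(1-\alpha,1]$,*

$$\|P_\lambda(FH)\|_\infty\lesssim\lambda^{(\alpha-1)/2}\,\|F\|_{\alpha-1}\big(\|H\|_\infty+\lambda^{\theta/2}[H]_\theta\big).$$

*Proof.* Differentiating $\mu\mapsto P_{\lambda-\mu}(P_\mu F\,P_\mu H)$ gives

$$P_\lambda(FH)=P_\lambda F\,P_\lambda H+\int_0^\lambda P_{\lambda-\mu}(\nabla P_\mu F\cdot\nabla P_\mu H)\,d\mu.$$

By (2.1) and (2.2), the integrand is bounded by a constant times $\mu^{(\alpha+\theta-3)/2}\|F\|_{\alpha-1}[H]_\theta$. This is integrable because $\alpha+\theta>1$. ∎

**Lemma 2.4.** *Let $F\in C([0,t],C_b^\infty)$ be a vector field and $W=\mathcal J^tF$. Let $\psi_r=P_{t-r}\phi$ with $\phi\in\mathcal L$. Then*

$$\mathcal J^t(F\cdot\nabla\psi)=W\cdot\nabla\psi+E(W),\qquad\text{where}\quad E(W):=\mathcal J^t\Big(\sum_{i,j}\partial_jW^i\,\partial_{ij}\psi\Big).$$

*Proof.* Put $L=\partial_r+\frac12\Delta$. Since $LW=-F$ and $L\psi=0$, the Leibniz rule gives

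$$L(W\cdot\nabla\psi)=-F\cdot\nabla\psi+\sum_{i,j}\partial_jW^i\,\partial_{ij}\psi.$$

The function $W\cdot\nabla\psi$ vanishes at time $t$, so it equals $-\mathcal J^t$ applied to the right-hand side. ∎

## 3. Solving the generator equation

### 3.1. Enhanced drifts

A drift is called *smooth* if it belongs to $C_TC_b^\infty$.

**Definition 3.1.** For smooth $V$, define $\mathcal K(V)\in\mathscr H^\gamma$ as follows.

- *Young case*, $\frac32<\gamma<2$. Set $\mathscr H^\gamma=C_T\mathscr C^{\gamma-2}$ and $\mathcal K(V)=V$.
- *Rough case*, $\frac43<\gamma<\frac32$. Set $\mathscr H^\gamma=C_T\mathscr C^{\gamma-2}\times C_T\mathscr C^{2\gamma-3}$ and $\mathcal K(V)=\big(V,(\partial_j\mathcal J^TV^i\circ V^j)_{i,j}\big)$.

The space $\mathscr X^\gamma$ of enhanced drifts is the closure in $\mathscr H^\gamma$ of the set of all $\mathcal K(V)$.

For $\beta>-\frac12$, mollification shows that every $V\in C_T\mathscr C^\beta$ lies in $\mathscr X^\gamma$ for all $\gamma\in(\frac32,\beta+2)$. For $\beta\le-\frac12$, the hypothesis of [CC18, Definition 3.6 and Theorem 3.10] is that $V$ is the first component of some $\mathcal V\in\mathscr X^\gamma$ with $\gamma\in(\frac43,\beta+2)$. So in both cases we are given an element $\mathcal V\in\mathscr X^\gamma$.

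Fix $\alpha\in(\frac13,\gamma-1)$, and take $\alpha>\frac12$ in the Young case. In the rough case $\alpha<\frac12$ automatically. Until Corollary 3.5, $V$ and $\tilde V$ are smooth drifts with

$$\|\mathcal K(V)\|_{\mathscr H^\gamma},\ \|\mathcal K(\tilde V)\|_{\mathscr H^\gamma}\le M,\qquad\rho:=\|\mathcal K(V)-\mathcal K(\tilde V)\|_{\mathscr H^\gamma}.$$

A tilde marks objects built from $\tilde V$. Constants in $\lesssim$ depend only on $d$, $T$, $M$ and the exponents.

**Lemma 3.2.** *Fix $t$, and let $Z=\mathcal J^tV$ and $\mathbb Z=\mathcal J^t\big((V\cdot\nabla)Z\big)$. Then*

$$[Z_r]_\theta\lesssim\ell^{1+\alpha-\theta}\quad(0\le\theta<1+\alpha),\qquad[\mathbb Z_r]_\theta\lesssim\ell^{1+2\alpha-\theta}\quad(\theta=0,1).$$

*The differences $Z-\tilde Z$ and $\mathbb Z-\tilde{\mathbb Z}$ obey the same bounds with an extra factor $\rho$.*

*Proof.* By (2.2), $V$ has type $(1-\alpha,0)$, so Lemma 2.2 gives the bound on $Z$. For $\mathbb Z$ it suffices to show that $(V\cdot\nabla)Z$ has types $(a,b)$ with $a<1$, $b<2$ and $a+b=1-2\alpha$.

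*The Young case.* We have $\|\nabla Z_r\|_\infty\lesssim\ell^\alpha$ and $[\nabla Z_r]_{1/2}\lesssim\ell^{\alpha-1/2}$. Lemma 2.3 with $\theta=\frac12$ gives the types $(1-\alpha,-\alpha)$ and $(\frac12-\alpha,\frac12-\alpha)$.

*The rough case.* Let $w=\mathcal J^TV$, so that $Z_r=w_r-P_{t-r}w_t$. By (2.2) and $\alpha<\gamma-1$, we have $\|\nabla w_t\|_\alpha\lesssim1$. At time $r$,

$$V^j\partial_jZ^i=\big(\partial_jZ^i\prec V^j+\partial_jZ^i\succ V^j\big)+\partial_jw^i\circ V^j-\partial_jP_{t-r}w^i_t\circ V^j.$$

We bound the three terms with Proposition 2.1 and (2.2).

- The bracket has $\mathscr C^{\alpha-1}$ norm $\lesssim\|\nabla Z_r\|_\infty\|V_r\|_{\alpha-1}\lesssim\ell^\alpha$. It has type $(1-\alpha,-\alpha)$.
- The second term is a component of $\mathcal K(V)$, hence bounded in $\mathscr C^{2\alpha-1}$. It has type $(1-2\alpha,0)$.
- Since $(1-\alpha)+(\gamma-2)>0$, the last term has supremum norm $\lesssim\|P_{t-r}\nabla w_t\|_{1-\alpha}\|V_r\|_{\gamma-2}\lesssim\ell^{2\alpha-1}$. It has type $(0,1-2\alpha)$.

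Every term estimated is either linear in $\mathcal K(V)$ or bilinear in $V$. This gives the bounds on the differences. ∎

### 3.2. The first terms of the Dyson series

For smooth $V$, let $U_{s,t}\phi(x)=\mathbb E[\phi(X_t)\mid X_s=x]$ be the transition operator of (1.1). Classically, $U_{s,t}$ maps $\mathcal L$ into itself, and $u_r=U_{r,t}\phi$ solves $\mathscr G^Vu=0$. Writing $\psi_r=P_{t-r}\phi$ and $\mathcal Ag=\mathcal J^t(V\cdot\nabla g)$, Duhamel's formula gives

$$u=\psi+\mathcal Au=\psi+\mathcal A\psi+\mathcal A^2\psi+\mathcal A^3u.$$

Accordingly we define

$$Q^k_{s,t}\phi=(\mathcal A^k\psi)_s\quad(k=0,1,2),\qquad R_{s,t}=U_{s,t}-Q^0_{s,t}-Q^1_{s,t}-Q^2_{s,t}.$$

For $s\le m\le t$ we have the flow property and Chen's relation,

$$U_{s,t}=U_{s,m}U_{m,t},\qquad Q^k_{s,t}=\sum_{i+j=k}Q^i_{s,m}Q^j_{m,t}. \tag{3.1}$$

The second follows by induction on $k$, splitting the outer time integral at $m$.

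There is also a finite constant $C_0$, depending on classical norms of $V$, such that

$$[U_{s,t}\phi]_1\le C_0[\phi]_1,\qquad\|R_{s,t}\phi\|_\infty\le C_0h^2[\phi]_1. \tag{3.2}$$

The first bound is Gronwall's lemma for (1.1). For the second, note that $R_{s,t}\phi=(\mathcal A^3u)_s$. On $[s,t]$, each of the two inner applications of $\mathcal A$ multiplies the Lipschitz constant by $O(h^{1/2})$, and the outer one contributes $O(h)$. We use (3.2) only to know that certain suprema are finite.

The next bounds are uniform in the drift.

**Proposition 3.3.** *For $k=1,2$, $\sigma=0,1$ and $\phi\in\mathcal L$,*

$$\|Q^k_{s,t}\phi\|_\infty\lesssim h^{(k\alpha+\sigma)/2}[\phi]_\sigma. \tag{3.3}$$

*The differences $Q^k-\tilde Q^k$ obey the same bounds with an extra factor $\rho$.*

*Proof.* Normalise $[\phi]_\sigma=1$. By (2.1), $[\nabla^j\psi_r]_\theta\lesssim\ell^{\sigma-j-\theta}$ for $j\ge1$.

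Let $W=Z$ if $k=1$ and $W=\mathbb Z$ if $k=2$. By Lemma 3.2, the integrand defining $E(W)$ has type $(0,2-k\alpha-\sigma)$. Hence

$$\|W_r\cdot\nabla\psi_r\|_\infty\lesssim\ell^{k\alpha+\sigma},\qquad[E(W)_r]_\theta\lesssim\ell^{k\alpha+\sigma-\theta}\quad(0\le\theta<2). \tag{3.4}$$

Lemma 2.4 says that $\mathcal A\psi=Z\cdot\nabla\psi+E(Z)$. This proves (3.3) for $k=1$.

Differentiating this identity gives

$$\partial_j\mathcal A\psi=\partial_jZ\cdot\nabla\psi+H^j,\qquad\text{where}\quad H^j:=Z\cdot\nabla\partial_j\psi+\partial_jE(Z).$$

Multiply by $V^j$, sum over $j$ and apply $\mathcal J^t$. Lemma 2.4 with $F=(V\cdot\nabla)Z$ then yields

$$\mathcal A^2\psi=\mathbb Z\cdot\nabla\psi+E(\mathbb Z)+\mathcal J^t(V\cdot H). \tag{3.5}$$

The first two terms are bounded by (3.4). For the third, Lemma 3.2 and (3.4) give

$$[H_r]_\theta\lesssim\ell^{\alpha+\sigma-1-\theta}\qquad\text{for }\theta=0,\tfrac23.$$

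Since $\frac23>1-\alpha$, Lemma 2.3 shows that $V\cdot H$ has the types

$$(1-\alpha,\ 1-\alpha-\sigma)\qquad\text{and}\qquad\big(\tfrac13-\alpha,\ \tfrac53-\alpha-\sigma\big).$$

Both have $a+b=2-2\alpha-\sigma$, so $\|\mathcal J^t(V\cdot H)(r)\|_\infty\lesssim\ell^{2\alpha+\sigma}$ by Lemma 2.2.

Finally, $\mathcal A\psi$ is linear in $V$, and each term of (3.5) is linear in $\mathbb Z$ or bilinear in $V$. This gives the bounds on the differences. ∎

### 3.3. The remainder

From now on we use only (3.1)–(3.3). We allow vector-valued functions, because the Lipschitz dependence on the drift will then follow from the same estimate. Put

$$\nu=\tfrac{1+3\alpha}2\in(1,2).$$

**Proposition 3.4.** *Let $U_{s,t}$, $Q^1_{s,t}$, $Q^2_{s,t}$ be linear operators on the real-valued, or $\mathbb R^2$-valued, functions of class $\mathcal L$. Let $U_{t,t}=\mathrm{Id}$ and $Q^0_{s,t}=P_{t-s}$. Assume (3.1), (3.2), and (3.3) with constant $K$. Then, for $\sigma\in[0,1]$ and $\theta\in[0,1+\alpha)$,*

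$$[(U_{s,t}-P_{t-s})\phi]_\theta\le C\,h^{(\alpha+\sigma-\theta)/2}[\phi]_\sigma, \tag{3.6}$$

$$\|R_{s,t}\phi\|_\infty\le C\,h^\nu[\phi]_1. \tag{3.7}$$

*The constant $C$ depends on $K$, $d$, $T$ and the exponents, but not on $C_0$.*

*Proof.* Let $u_r=U_{r,\tau}\phi$, so that $u_s=U_{s,t}u_t$ for $s\le t\le\tau$. Define

$$D^k_{s,t}=u_s-\sum_{j<k}Q^j_{s,t}u_t,\qquad k=1,2,3.$$

*Step 1: bisection.* Let $I\subset[0,\tau]$ be an interval of length at most $h_0\le1$. Set

$$G=\sup_{r\in I}[u_r]_1,\qquad A=\sup_{s<t\text{ in }I}\frac{\|D^3_{s,t}\|_\infty}{(t-s)^\nu}.$$

Both are finite by (3.2), since $D^3_{s,t}=R_{s,t}u_t$. We have $D^2_{s,t}=D^3_{s,t}+Q^2_{s,t}u_t$ and $D^1_{s,t}=D^2_{s,t}+Q^1_{s,t}u_t$. So (3.3) with $\sigma=1$ gives

$$\|D^k_{s,t}\|_\infty\le\big(Ah_0^{\alpha/2}+2KG\big)\,h^{(1+k\alpha)/2},\qquad k=1,2.$$

By Chen's relation,

$$D^3_{s,t}=D^3_{s,m}+P_{m-s}D^3_{m,t}+Q^1_{s,m}D^2_{m,t}+Q^2_{s,m}D^1_{m,t}.$$

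Take $m$ to be the midpoint, and bound the last two terms by (3.3) with $\sigma=0$. This gives

$$A\le2^{1-\nu}A+K\big(Ah_0^{\alpha/2}+2KG\big).$$

Since $\nu>1$, a small enough $h_0=h_0(K,\alpha)$ yields $A\lesssim G$. Therefore, whenever $h\le h_0$,

$$\|D^1_{s,t}\|_\infty\lesssim h^{(1+\alpha)/2}\sup_{r\in[s,t]}[u_r]_1,\qquad\|D^3_{s,t}\|_\infty\lesssim h^\nu\sup_{r\in[s,t]}[u_r]_1. \tag{3.8}$$

*Step 2: telescoping.* Now take $\tau=t$ and $h\le h_0$. Let

$$N=\sup\big\{(t-r)^{(1-\sigma)/2}[u_r]_1:\ 0<t-r\le h_0\big\},$$

which is finite by (3.2). For $n\in\mathbb Z$ put $t_n=s+h\,2^n/(1+2^n)$. Then

$$u_s-P_{t-s}\phi=\sum_{n\in\mathbb Z}P_{t_n-s}D^1_{t_n,t_{n+1}}.$$

Indeed, the sum telescopes, and its two tails $D^1_{s,t_n}$ (as $n\to-\infty$) and $P_{t_n-s}D^1_{t_n,t}$ (as $n\to+\infty$) tend to zero by (3.8).

By (2.1) and (3.8), the $n$-th term has $[\,\cdot\,]_\theta$ seminorm at most a constant times

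$$N\,(t_n-s)^{-\theta/2}\,(t_{n+1}-t_n)^{(1+\alpha)/2}\,(t-t_{n+1})^{(\sigma-1)/2}.$$

The three lengths are comparable to $2^nh,\ 2^nh,\ h$ when $n<0$, and to $h,\ 2^{-n}h,\ 2^{-n}h$ when $n\ge0$. Hence

$$[u_s-P_{t-s}\phi]_\theta\lesssim Nh^{(\alpha+\sigma-\theta)/2}\Big(\sum_{n<0}2^{n(1+\alpha-\theta)/2}+\sum_{n\ge0}2^{-n(\alpha+\sigma)/2}\Big),$$

and both series converge.

For $\theta=1$, this estimate and (2.1) give $N\lesssim[\phi]_\sigma+h_0^{\alpha/2}N$. After decreasing $h_0$ we get $N\lesssim[\phi]_\sigma$. This proves (3.6) for $h\le h_0$.

*Step 3: longer intervals.* With $m$ the midpoint, write

$$U_{s,t}-P_{t-s}=(U_{s,m}-P_{m-s})U_{m,t}+P_{m-s}(U_{m,t}-P_{t-m}).$$

If (3.6) holds on both halves, its case $\theta=\sigma$ gives $[U_{m,t}\phi]_\sigma\lesssim[\phi]_\sigma$. So (3.6) holds on $[s,t]$ with a larger constant. Finitely many doublings reach $T$.

In particular $[u_r]_1\lesssim[\phi]_1$, so (3.8) gives (3.7) for $h\le h_0$. For $h>h_0$, (3.7) follows from (3.3) and (3.6). ∎

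### 3.4. Passage to the limit

**Corollary 3.5.** *The operators $U_{s,t}$ on bounded Borel functions, and $Q^k_{s,t}$ on bounded uniformly continuous functions, extend from smooth drifts to all $\mathcal V\in\mathscr X^\gamma$ by continuity in operator norm. The $U_{s,t}$ are Markov kernels, satisfy $U_{s,t}=U_{s,m}U_{m,t}$, and are absolutely continuous for $s<t$.*

*For enhanced drifts of norm at most $M$ and at distance $\rho$, the bounds (3.6), (3.7) and*

$$[(U_{s,t}-\tilde U_{s,t})\phi]_\theta\lesssim\rho\,h^{(\alpha+\sigma-\theta)/2}[\phi]_\sigma \tag{3.9}$$

*hold for bounded Borel $\phi$. For smooth drifts they also hold for $\phi\in\mathcal L$.*

*Proof.* First let the drifts be smooth and $\phi\in\mathcal L$. Propositions 3.3 and 3.4 give (3.6) and (3.7). For (3.9), assume $\rho>0$ and consider the map

$$(S,\tilde S)\longmapsto\begin{pmatrix}S&0\\ \rho^{-1}(S-\tilde S)&\tilde S\end{pmatrix}.$$

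It respects sums and products, and sends $(P_\lambda,P_\lambda)$ to $P_\lambda$. So the images of $(U,\tilde U)$ and $(Q^k,\tilde Q^k)$ satisfy (3.1), and they satisfy (3.2) with some finite constant. By Proposition 3.3 they satisfy (3.3) with $K\lesssim1$. Apply Proposition 3.4 to the function $(\phi,0)$. The second component of (3.6) is (3.9).

For smooth drifts the kernels are absolutely continuous by Girsanov's theorem. If $\phi$ is bounded and Borel, then $P_\varepsilon\phi\to\phi$ boundedly and almost everywhere, and $[P_\varepsilon\phi]_\sigma\le[\phi]_\sigma$. The convergence is uniform if $\phi$ is uniformly continuous. Our seminorms are lower semicontinuous under bounded pointwise convergence, so the estimates extend to such $\phi$.

Finally let $\mathcal K(V^n)\to\mathcal V$. By (3.9) with $\sigma=\theta=0$, the measures $U^n_{s,t}(x,\cdot)$ are Cauchy in total variation, uniformly in $s,t,x$. By Proposition 3.3, the operators $Q^{k,n}_{s,t}$ are Cauchy in norm. The limits do not depend on the sequence, and all the stated properties pass to them. ∎

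Following [Dav08], we define solutions by their local expansion. We identify $f\in C_TL^\infty$ with a bounded Borel representative.

**Definition 3.6.** A function $u\in C([0,\tau],C_b)$ with $u_\tau=u^\tau$ *solves* (1.2) if, for every $\tau'<\tau$, we have $\sup_{t\le\tau'}[u_t]_1<\infty$ and

$$\Big\|u_s-\sum_{k=0}^2Q^k_{s,t}u_t+\int_s^tP_{r-s}f_r\,dr\Big\|_\infty=o(t-s) \tag{3.10}$$

uniformly in $0\le s<t\le\tau'$.

**Theorem 3.7.** *Let $\mathcal V\in\mathscr X^\gamma$, $0<\theta<\gamma$ and $\tau\le T$. For $u^\tau\in\mathscr C^\theta$ and $f\in C_TL^\infty$, the unique solution of (1.2) is*

$$u_s=U_{s,\tau}u^\tau-\int_s^\tau U_{s,r}f_r\,dr. \tag{3.11}$$

*The map $(u^\tau,f,\mathcal V)\mapsto u$ is locally Lipschitz with values in the Banach space*

$$\mathcal D^\theta=L^\infty([0,\tau],\mathscr C^\theta)\cap C^{\theta/2}([0,\tau],L^\infty).$$

*Proof.* Choose $\alpha>\theta-1$ and put $\sigma=\max(\theta-\alpha,0)$. Then $\sigma<\min(\theta,1)$, so $[\phi]_\sigma\lesssim\|\phi\|_\theta$. Define

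$$\Phi_{s,t}(\phi)=(U_{s,t}-P_{t-s})\phi-\int_s^tU_{s,r}f_r\,dr.$$

By (2.1) and (3.6), $[U_{s,r}f_r]_\theta\lesssim(r-s)^{-\theta/2}\|f_r\|_\infty$, which is integrable in $r$. Applying (3.6) also to the first term,

$$[\Phi_{s,t}(\phi)]_\theta+h^{-\theta/2}\|\Phi_{s,t}(\phi)\|_\infty\lesssim\|\phi\|_\theta+\|f\|_\infty.$$

By (3.9), $\Phi-\tilde\Phi$ obeys the same bound with an extra factor $\rho$. The function (3.11) satisfies

$$u_s=P_{\tau-s}u^\tau+\Phi_{s,\tau}(u^\tau),\qquad u_s-u_t=(P_{t-s}-1)u_t+\Phi_{s,t}(u_t).$$

Together with (2.2) and linearity in $(u^\tau,f)$, these identities give $u\in\mathcal D^\theta$ and the local Lipschitz dependence.

Next, (2.1) and (3.6) give $[u_t]_1\lesssim(\tau-t)^{-1/2}\|u^\tau\|_\infty+\|f\|_\infty$. The expression inside the norm in (3.10) equals

$$R_{s,t}u_t-\int_s^t(U_{s,r}-P_{r-s})f_r\,dr.$$

By (3.6) and (3.7), this is $O(h^\nu+h^{1+\alpha/2})$ uniformly for $t\le\tau'$. So $u$ is a solution.

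If $v$ is the difference of two solutions, then (3.7) and (3.10) give $\|v_s-U_{s,t}v_t\|_\infty=o(t-s)$. Since $U_{s,t}$ is a Markov kernel, $\|v_s\|_\infty\le\|v_t\|_\infty+o(t-s)$. Summing over fine partitions shows that $\|v_s\|_\infty$ is nondecreasing on $[0,\tau)$. It tends to $0$ at $\tau$, so $v=0$. ∎

**Remark 3.8.** For smooth drifts, (3.11) is the Feynman–Kac formula for the usual mild solution. The solution of [CC18] also reduces to the usual one for smooth drifts, and it is continuous in $\mathcal V$. The two therefore coincide by density.

By interpolation, every $u\in\mathcal D^\theta$ lies in $C([0,\tau],\mathscr C^{\theta'})$ for $\theta'<\theta$, and $\nabla u\in C^{(\theta-1)/2}([0,\tau],L^\infty)$ if $\theta>1$. This gives the regularity asserted in [CC18, Theorem 3.10].

That theorem also admits the right-hand side $f=V^k$. For smooth $V$ and $\pi(x)=x^k$, the corresponding solution with zero terminal value satisfies

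$$u_s=-(U_{s,\tau}-P_{\tau-s})\pi,\qquad u_s-u_t=(P_{t-s}-1)u_t+(U_{s,t}-P_{t-s})(u_t-\pi).$$

By (3.6) and (3.9) with $\sigma=1$, it is bounded in $\mathcal D^\theta$ and Lipschitz in $\mathcal K(V)$ on bounded sets. It therefore extends to $\mathscr X^\gamma$ as well.

## 4. The martingale problem

Let $\beta\in(-\frac23,0)$ and $V\in C_T\mathscr C^\beta$, with enhanced drift $\mathcal V\in\mathscr X^\gamma$ as in Section 3.1. Let $X$ be the canonical process on $C([0,T],\mathbb R^d)$ and $(\mathcal F_t)$ its filtration. The following is the notion of solution in [CC18, Definition 4.2].

**Definition 4.1.** A probability measure $\mathbb P$ *solves the martingale problem for $\mathscr G^V$ started at $x$* if $\mathbb P(X_0=x)=1$ and the following holds. For all $\tau\le T$, $f\in C_TL^\infty$ and $u^\tau\in\mathscr C^{\beta+2}$, with $u$ the solution of (1.2), the process

$$u(t,X_t)-\int_0^tf(r,X_r)\,dr,\qquad t\in[0,\tau],$$

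is a square integrable martingale under $\mathbb P$.

**Theorem 4.2.** *For every $x\in\mathbb R^d$ this martingale problem has a unique solution $\mathbb P$. Under $\mathbb P$, the process $X$ is strong Markov with transition kernels $U_{s,t}$. If $V^n$ are smooth and $\mathcal K(V^n)\to\mathcal V$, then the laws of the solutions of (1.1) with drift $V^n$ converge weakly to $\mathbb P$.*

*Proof.* **Existence.** Let $X^n$ solve (1.1) with drift $V^n$. Fix $s<t$ and put $v_r=U^n_{r,t}\,\mathrm{id}$, componentwise. Since the heat flow fixes the identity map, (3.6) with $\sigma=1$ gives, uniformly in $n$,

$$\|v_s-\mathrm{id}\|_\infty\lesssim h^{(1+\alpha)/2},\qquad\|\nabla v_r\|_\infty\lesssim1.$$

By Itô's formula,

$$X^n_t-X^n_s=(v_s-\mathrm{id})(X^n_s)+\int_s^t\nabla v_r(X^n_r)\,dB_r.$$

The Burkholder–Davis–Gundy inequality gives $\mathbb E|X^n_t-X^n_s|^4\lesssim h^2$, so the laws are tight by Kolmogorov's criterion.

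The kernels $U^n_{s,t}(y,\cdot)$ converge in total variation, uniformly in $y$, so the finite-dimensional distributions converge. Hence the laws converge weakly to a measure $\mathbb P$, under which $X$ starts at $x$ and is Markov with kernels $U_{s,t}$. By (3.11) and the Markov property,

$$u(t,X_t)-\int_0^tf(r,X_r)\,dr=\mathbb E\Big[u^\tau(X_\tau)-\int_0^\tau f(r,X_r)\,dr\ \Big|\ \mathcal F_t\Big].$$

This is a bounded martingale. The kernels are absolutely continuous, so the choice of representative of $f$ plays no role.

**Uniqueness and strong Markov property.** Let $\mathbb P$ be any solution. Take $f=0$ and $u^\tau=\phi\in C_b^\infty$. Then $t\mapsto U_{t,\tau}\phi(X_t)$ is a bounded martingale, and it is continuous by Theorem 3.7. For every stopping time $S$, optional stopping gives

$$\mathbb E[\phi(X_\tau)\mid\mathcal F_S]=U_{S,\tau}\phi(X_S)\qquad\text{on }\{S\le\tau\}.$$

By a monotone class argument this holds for all bounded Borel $\phi$, which is the strong Markov property. For deterministic $S$, the identity and the condition $X_0=x$ determine all finite-dimensional distributions, and hence $\mathbb P$. ∎
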